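\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\sE}{\mathcal E}
\newcommand{\sI}{\mathcal I}
\newcommand{\sB}{\mathcal B}
\newcommand{\sU}{\mathcal U}
\newcommand{\lm}{\lambda}

\title{An ODE for Overloaded Service Networks\\ Involving a Multidimensional Averaging Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perry and Whitt studied existence and uniqueness for a discontinuous ordinary differential equation (ODE) describing an overloaded many-server system with two classes, one shared pool, constant arrival rates and a rational queue ratio. The coefficients of that ODE are long-run averages of a fast stochastic process. We prove existence and uniqueness for any number of classes and pools, any compatibility graph, arbitrary exponential service rates and measurable time-varying arrival rates. The queue ratios are rational, except on acyclic graphs, where they may be arbitrary. The solution is a Lipschitz function of the data, and it is the many-server fluid limit. On a graph with cycles, flow balance does not determine the ODE. We treat that case with a coupling under which one extra customer changes a bounded expected number of assignments over all time. We also prove global exponential convergence to a unique stationary point when only one pool is shared, and show that this can fail when two pools are shared.
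\end{abstract}

\section{Introduction}\label{secIntro}

This paper concerns the ODE that describes a large overloaded service system under the \emph{fixed-queue-ratio} (FQR) control, in which each newly free agent serves the longest weighted queue among those it is able to serve. Differences between weighted queues move much faster than the queues themselves. The ODE therefore involves an \emph{averaging principle} (AP): its coefficients are long-run averages of a \emph{fast-time-scale process} (FTSP).

Perry and Whitt proposed a version of this control for the X model in \cite{PW09} and analyzed the ODE in \cite{PW11}. Their main result, Theorem 5.2 of \cite{PW11}, gives existence and uniqueness for two classes, one shared pool, constant arrival rates and a rational ratio. (Our references to \cite{PW11} are to the arXiv version.) Their proof represents the one-dimensional FTSP as a quasi-birth-and-death process. They went on to prove a functional weak law of large numbers (FWLLN) \cite{PW13} and a diffusion refinement \cite{PW14} for the same model, and they developed a time-varying version without proofs in \cite{PW15}. The extension to more classes and pools is posed as an open problem in Appendix E of \cite{PW11}.

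We establish that extension. For every compatibility graph, with rational ratios and time-varying arrival rates, the ODE has a unique solution, which depends on the data in a Lipschitz way and is the fluid limit. If the graph has no cycles, the ratios may be any positive reals. We do not settle the case of irrational ratios on a graph with cycles.

Cycles are the main difficulty. Flow can circulate around a cycle without changing any queue, so the balance equations do not determine which pool serves which class. That matters, because service rates depend on both the class and the pool. The circulation is selected by a multidimensional FTSP, which may be recurrent in some directions and transient in others. We never compute its distribution. Instead, we couple two copies of it so that their clocks run independently exactly when they would make different assignments. A concave function of their difference then bounds the expected number of such events, uniformly in the rates and the time horizon. It follows that the vector field, although discontinuous, is one-sided Lipschitz in a suitable polyhedral norm.

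There is related work in several directions. Gurvich and Whitt \cite{GW09} analyze queue-ratio controls under critical loading, with restrictions on the service rates when the graph has cycles. Stolyar and Yudovina \cite{SY13} study longest-queue fluid models on trees, without abandonment, and show that they can be unstable. The AP goes back to work such as Hunt and Kurtz \cite{HK94}. Moyal and Perry \cite{MP17} combine an AP with a nonexpansive coupling for matching queues; their coupling uses common input and compares queue lengths, while we must compare cumulative assignments. Letting two chains run independently while they disagree is a classical device \cite{L92}. The balanced allocations of \S\ref{secDrift} are those of Hajek \cite{H90}, and the monotonicity argument of \S\ref{secForest} is standard; see \cite{AH97} for fluid limits of the related least-load routing.

\textbf{Organization of the paper.} In \S\ref{secModel} we describe the model, and in \S\ref{secODE} the ODE. We state the main results in \S\ref{secMain}. In \S\ref{secFast} we analyze the FTSP and construct the coupling. In \S\ref{secUnique} we prove existence, uniqueness and the FWLLN. We specialize to the X model in \S\ref{secX}, treat stability in \S\ref{secExpo}, and list open problems in \S\ref{secCon}.

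\section{Preliminaries}\label{secModel}

We write $|\cdot|$ for the $\ell_1$ norm, $e_i$ for the unit vectors, and $c$ for a finite constant that may change from line to line.

\subsection{The Queueing Model}

There are $K$ customer classes and finitely many service pools. Pool $j$ can serve the classes in a nonempty set $I_j$. The \emph{compatibility graph} is the bipartite graph with edge set $\sE\equiv\{(i,j):i\in I_j\}$.

We consider a sequence of systems indexed by $n$. In system $n$, class $i$ arrives according to a Poisson process of intensity $n\lm_i(t)$, where $\lm_i$ is nonnegative, Borel and bounded on bounded intervals. Pool $j$ has $m^n_j$ agents, with $m_j^n/n\to m_j>0$. A waiting class-$i$ customer abandons at rate $\theta_i>0$, and a pool-$j$ agent serves class $i$ at rate $\mu_{i,j}>0$. Service and patience times are exponential, and all primitives are independent.

Let $Q^n_i(t)$ be the length of queue $i$, and let $Z^n_{i,j}(t)$ be the number of pool-$j$ agents serving class $i$. Let $N^n_{i,j}(t)$ count the class-$i$ customers assigned to pool $j$ in $(0,t]$. Put $\bar X^n\equiv(Q^n,Z^n)/n$ and $\bar N^n\equiv N^n/n$.

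\subsection{The FQR Control}

The control has weights $p_i>0$ and integer shifts $\kappa^n_i$, with $\kappa^n/n\to\kappa\in\RR^K$. On completing a service, a pool-$j$ agent takes a customer from the class $i\in I_j$ that maximizes $(Q^n_i-\kappa^n_i)/p_i$. Ties go to the largest $i$.

As in \cite{PW11}, we study the system during an overload, with all agents busy. The rules above specify the dynamics as long as no queue is empty. To avoid stopping the process, we continue it with $Q^n\in\ZZ^K$: agents follow the same rule whatever the signs of the queues, and $Q^n_i$ moves one step toward $0$ at rate $\theta_i|Q_i^n|$. This is only a convention. Our results describe the actual system up to the first time a fluid queue vanishes, and Theorem \ref{thInS} gives a condition under which that time never comes.

Once sharing has been activated, the X model of \cite{PW11} is the case
\begin{equation}\label{Xmodel}
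K=2,\quad I_1=\{1\},\quad I_2=\{1,2\},\quad p=(r,1),\quad \kappa=(\kappa_1,0).
\end{equation}

\section{The ODE}\label{secODE}

A \emph{family} $\sB=(B_j)$ consists of nonempty sets $B_j\subseteq I_j$. For $d\in\ZZ^K$, let $\sigma_j^{\sB}(d)$ be the largest $i$ that maximizes $d_i/p_i$ over $B_j$. An \emph{assignment process} with family $\sB$ and nonnegative rates $\rho=(a,b,s)$ is a pair $(D,N)$ in $\ZZ^K\times\ZZ_+^{\sE}$, with $N(0)=0$ and the following transitions:
\begin{itemize}
\item $D\to D+e_i$ at rate $a_i$, and $D\to D-e_i$ at rate $b_i$;
\item at rate $s_j$ \emph{pool $j$ acts}: with $i=\sigma_j^{\sB}(D)$, we have $D\to D-e_i$ and $N_{i,j}\to N_{i,j}+1$.
\end{itemize}
The rates may depend on time and on the state of a larger Markov chain.

The fluid state space is
\[
\rS\equiv\Big\{x=(q,z)\in\RR^K\times\RR_+^{\sE}:\ \sum_{i\in I_j}z_{i,j}=m_j\text{ for all }j\Big\}.
\]
Define $\rho(t,x)=(a,b,s)$ by
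\begin{equation}\label{rates}
a_i\equiv\lm_i(t)+\theta_iq_i^-,\qquad b_i\equiv\theta_iq_i^+,\qquad s_j\equiv s_j(z)\equiv\sum_{i\in I_j}\mu_{i,j}z_{i,j}.
\end{equation}
These rates are Lipschitz in $x$. The pair $(Q^n-\kappa^n,N^n)$ is an assignment process with family $\sI\equiv(I_j)$ and rates $n\rho(t,\bar X^n(t))$.

Let $y_i\equiv(q_i-\kappa_i)/p_i$, let $I_j(q)$ be the set of maximizers of $y_i$ over $I_j$, and put $\sI(q)\equiv(I_j(q))$. Near the fluid state $x$, pool $j$ chooses only among the classes in $I_j(q)$. Accordingly, the \emph{FTSP at $(t,x)$} is the assignment process with family $\sI(q)$, constant rates $\rho(t,x)$ and $D(0)=0$. For this process let
\begin{equation}\label{pi}
\pi_{i,j}(t,x)\equiv\lim_{T\to\infty}\frac1T\int_0^T\mathbb P\big(\sigma_j^{\sI(q)}(D(\tau))=i\big)\,d\tau,
\qquad u_{i,j}(t,x)\equiv s_j(z)\pi_{i,j}(t,x).
\end{equation}
The ODE $\dot x=\Psi(t,x)$ is
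\begin{equation}\label{ode}
\begin{split}
\dot q_i&=\lm_i(t)-\theta_iq_i-\sum_{j:\,i\in I_j}u_{i,j}(t,x),\\
\dot z_{i,j}&=u_{i,j}(t,x)-\mu_{i,j}z_{i,j}.
\end{split}
\end{equation}
A \emph{solution} is a locally absolutely continuous function $x:[0,\infty)\to\rS$ that satisfies \eqref{ode} almost everywhere (a.e.).

In the case \eqref{Xmodel}, with $q\ge0$, the process $D_1-rD_2$ is the FTSP of \cite{PW11} when $q_1-rq_2=\kappa_1$. The limiting probability used there equals the time average \eqref{pi}, so \eqref{ode} is the ODE (4.2) of \cite{PW11}.

\section{The Main Result}\label{secMain}

We assume throughout that at least one of the following conditions holds.
\begin{itemize}
\item[(R)] All ratios $p_i/p_k$ are rational. The graph is arbitrary.
\item[(F)] The graph is a forest. The weights are arbitrary.
\end{itemize}
Under (R) we rescale the weights to be integers, which does not change the control, and put $P\equiv\sum_ip_i$.

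\begin{theorem}[existence and uniqueness]\label{thMain}
The limits \eqref{pi} exist, and the following hold.
\begin{enumerate}
\item[(i)] For each $x_0\in\rS$, the ODE \eqref{ode} has exactly one solution with $x(0)=x_0$. It is Lipschitz on bounded intervals. At every $t$ where $\lm$ is right-continuous, it has right derivative $\Psi(t,x(t))$.
\item[(ii)] There is a constant $c$, depending only on the graph, $p$, $\theta$ and $\mu$, such that solutions $x$ and $\tilde x$ with arrival rates $\lm$ and $\tilde\lm$ satisfy
\begin{equation}\label{lip}
|x(t)-\tilde x(t)|\le ce^{ct}\Big(|x(0)-\tilde x(0)|+\int_0^t|\lm(\tau)-\tilde\lm(\tau)|\,d\tau\Big),\qquad t\ge0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[FWLLN]\label{thFluid}
If the deterministic initial states $\bar X^n(0)$ converge to $x_0\in\rS$, then $\bar X^n$ converges to the solution from $x_0$, uniformly on bounded intervals, in probability.
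\end{theorem}

Neither theorem requires any recurrence of the FTSP. The next result identifies when the boundary plays no role.

\begin{theorem}[staying overloaded]\label{thInS}
Suppose that, for all $t$ and all nonempty sets $A$ of classes,
\begin{equation}\label{overload}
\sum_{i\in A}(\lm_i(t)-\theta_i\kappa_i)\ \ge\sum_{j:\,I_j\subseteq A}m_j\max_{i\in I_j}\mu_{i,j}.
\end{equation}
Then the sets $\{q\ge\kappa\}$ and $\{q>\kappa\}$, defined componentwise, are forward invariant. For constant $\lm$, condition \eqref{overload} is also necessary for the invariance of $\{q\ge\kappa\}$.
\end{theorem}

Thus, if $q(0)>\kappa\ge0$ and \eqref{overload} holds, then Theorem \ref{thFluid} applies to the actual system on all of $[0,\infty)$.

\begin{remark}[Assumption A of \cite{PW11}]
Theorem 5.1 of \cite{PW11} asserts the invariance of $\{q\ge\kappa\}$ under a weaker condition, called Assumption A there. That condition is not sufficient. Take $m_1=m_2=\mu_{1,1}=\mu_{2,2}=1$, $\mu_{1,2}=0.8$, $\lm=(1.09,0.9)$ and $\kappa=0$. Assumption A reads $0.09\ge0.08$, yet $\dot q_1+\dot q_2=-0.01$ at $q_1=q_2=z_{1,2}=0$. Whenever the solution does stay in $\{q\ge\kappa\}$, Theorem \ref{thMain} and Corollary \ref{corX} give all the conclusions of Theorem 5.2 of \cite{PW11}.
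\end{remark}

\begin{remark}[why the FTSP is needed]
Take three classes and three pools, with $I_j=\{j,j+1\}$ modulo $3$, symmetric parameters and $m_j=\mu_{i,j}=1$. The flows $u_{j,j}=\alpha(t)$ and $u_{j+1,j}=1-\alpha(t)$ keep the three queues equal for every measurable $\alpha$ with values in $[0,1]$, and different choices give different $z$. Averaging the vector fields of three cyclically rotated strict orderings of the queues gives $\alpha=1/3$ or $\alpha=2/3$. Hence every $\alpha$ with values in $[1/3,2/3]$ gives a solution in the sense of Filippov \cite{F88}. So uniqueness cannot be obtained by convexifying the vector field.
\end{remark}

\section{The Fast-Time-Scale Process}\label{secFast}

\subsection{The Drift}\label{secDrift}

Fix a family $\sB$ and constant rates $\rho=(a,b,s)$. Let $\sU(\sB,s)$ be the set of $u\in\RR_+^{\sE}$ such that $\sum_iu_{i,j}=s_j$ for all $j$, and $u_{i,j}=0$ for $i\notin B_j$. The \emph{velocity} $v$ of such a $u$ is given by $v_i\equiv a_i-b_i-\sum_ju_{i,j}$. We call $u$ \emph{balanced} if $u_{i,j}>0$ only when $i$ maximizes $v_i/p_i$ over $B_j$. Write $\|\xi\|_p^2\equiv\sum_i\xi_i^2/p_i$.

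\begin{lemma}\label{lmDrift}
A balanced $u$ exists. If $v$ is its velocity and $D(0)=0$, then $\E|D(t)-tv|\le c\sqrt t$ for all $t$.
\end{lemma}

\begin{proof}
Minimize $\|v\|_p^2$ over $\sU(\sB,s)$. If $u_{i,j}>0$ and $v_k/p_k>v_i/p_i$ for some $k\in B_j$, then moving a small amount from $u_{i,j}$ to $u_{k,j}$ lowers the objective. Hence a minimizer is balanced.

Now let $u$ be any balanced allocation. Put $R(t)\equiv D(t)-tv$ and $k_j\equiv\sigma_j^{\sB}(D(t))$. The drift of $\|R\|_p^2$ is at most
\[
2\sum_{(i,j)\in\sE}u_{i,j}\Big(\frac{R_i}{p_i}-\frac{R_{k_j}}{p_{k_j}}\Big)+\frac{|\rho|}{\min_ip_i}.
\]
If $u_{i,j}>0$, then $D_i/p_i\le D_{k_j}/p_{k_j}$ and $v_i/p_i\ge v_{k_j}/p_{k_j}$. So the sum is nonpositive, and $\E\|R(t)\|_p^2\le ct$.
\end{proof}

\subsection{A Potential Function}

In this subsection and the next we assume (R). Let $g(\nu)\equiv\nu(P-\nu)$. For $\delta\in\ZZ^K$ and $\ell\in\ZZ$, define
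\[
\nu_\ell(\delta)\equiv\sum_i\min\{p_i,(\delta_i-\ell p_i)^+\},\qquad
\varphi(\delta)\equiv\sum_{\ell\in\ZZ}g(\nu_\ell(\delta)).
\]
As $\ell$ increases, $\nu_\ell(\delta)$ decreases from $P$ to $0$. Hence the sum has finitely many nonzero terms, $\varphi\ge0$ and $\varphi(0)=0$. For $\xi\in\RR^K$, let
\[
\Phi(\xi)\equiv\sum_{i<k}|p_k\xi_i-p_i\xi_k|.
\]

\begin{lemma}\label{lmPhi}
For all $\delta\in\ZZ^K$:
\begin{enumerate}
\item[(a)] $|\varphi(\delta\pm e_i)-\varphi(\delta)|\le P-1$;
\item[(b)] if $\delta_k/p_k>\delta_i/p_i$, then $\varphi(\delta-e_k)+\varphi(\delta+e_i)-2\varphi(\delta)\le-2$;
\item[(c)] $|\varphi(\delta)-\Phi(\delta)|\le KP^2/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting $e_k$ lowers exactly one $\nu_\ell$ by one, namely the one with $\ell<\delta_k/p_k\le\ell+1$. This changes $\varphi$ by $2\nu_\ell-1-P$. Adding $e_i$ raises exactly one $\nu_{\ell'}$ by one, namely the one with $\ell'\le\delta_i/p_i<\ell'+1$. This changes $\varphi$ by $P-2\nu_{\ell'}-1$. Part (a) follows. In (b) we have $\ell\ge\ell'$, so $\nu_\ell\le\nu_{\ell'}$, and the two changes sum to $2(\nu_\ell-\nu_{\ell'})-2\le-2$.

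For (c), let $\nu(w)$ be the sum of the $p_i$ with $\delta_i/p_i>w$. Then $\Phi(\delta)=\int_{\RR}g(\nu(w))\,dw$. We have $\nu(w)=\nu_\ell(\delta)$ on $[\ell,\ell+1)$ unless some $\delta_i/p_i$ lies in $(\ell,\ell+1)$. There are at most $K$ such $\ell$, and $0\le g\le P^2/4$ on $[0,P]$.
\end{proof}

\subsection{The Coupling}

Consider two assignment processes $(D,N)$ and $(\tilde D,\tilde N)$, with families $\sB,\tilde\sB$, rates $\rho,\tilde\rho$ and deterministic initial states. We couple them as follows.
\begin{itemize}
\item Each transition of type $a_i$ or $b_i$ occurs in both processes at the smaller of its two rates. At the remaining rate it occurs only in the process with the larger rate.
\item If $\sigma_j^{\sB}(D)=\sigma_j^{\tilde\sB}(\tilde D)$, the actions of pool $j$ are coupled in the same way.
\item Otherwise pool $j$ acts in the first process alone at rate $s_j$, and in the second alone at rate $\tilde s_j$.
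\end{itemize}
Each process keeps its own law. When one of them is system $n$, the class of the departing customer is drawn separately each time pool $j$ acts, with probabilities proportional to $\mu_{i,j}Z^n_{i,j}$.

\begin{lemma}[coupling bound]\label{lmCouple}
Let $\sB^0$ be any family, and let $G(\tau)$ be the event that, for all $j$,
\[
\sigma_j^{\sB}(D(\tau))=\sigma_j^{\sB^0}(D(\tau))\quad\text{and}\quad
\sigma_j^{\tilde\sB}(\tilde D(\tau))=\sigma_j^{\sB^0}(\tilde D(\tau)).
\]
Then, with $\delta\equiv D-\tilde D$,
\begin{equation}\label{couple}
\E\big[|N(t)-\tilde N(t)|+\varphi(\delta(t))\big]\le\varphi(\delta(0))
+P\,\E\int_0^t\big(|\rho-\tilde\rho|+2|\tilde s|\,1_{G(\tau)^c}\big)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $M(t)$ count the pool actions that occur in only one process, so that $|N-\tilde N|\le M$. We bound the drift of $M+\varphi(\delta)$. Joint transitions leave this quantity unchanged. By Lemma \ref{lmPhi}(a), any other transition raises it by at most $P$. So the differences between the rates contribute at most $P|\rho-\tilde\rho|$.

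What remains comes from pools $j$ that choose $k$ in the first process and $i\ne k$ in the second. Such a pool contributes
\begin{equation}\label{disagree}
(s_j\wedge\tilde s_j)\big[2+\varphi(\delta-e_k)+\varphi(\delta+e_i)-2\varphi(\delta)\big],
\end{equation}
which is at most $2P\tilde s_j$. On $G(\tau)$ both choices are made from $B^0_j$, so $D_k/p_k\ge D_i/p_i$ and $\tilde D_i/p_i\ge\tilde D_k/p_k$. One of these inequalities is strict, because ties are broken in the same way in both processes. Hence $\delta_k/p_k>\delta_i/p_i$, and \eqref{disagree} is nonpositive by Lemma \ref{lmPhi}(b). Dynkin's formula completes the proof.
\end{proof}

In particular, if the families and rates agree, then one extra customer at time $0$ changes at most $\varphi(e_i)=P-1$ assignments in expectation, over an infinite horizon.

\subsection{Existence of the Averages}

\begin{theorem}\label{thAvg}
For any family $\sB$, constant rates $\rho$ and $D(0)=0$, the ratio $N(t)/t$ converges in $L^1$ to a deterministic $u\in\sU(\sB,s)$, whose velocity is the vector $v$ of Lemma \ref{lmDrift}. Under (F), $u$ is the only balanced allocation. Under (R), $u$ is a Lipschitz function of $\rho$.
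\end{theorem}

\begin{proof}
By Lemma \ref{lmDrift} and the law of large numbers for Poisson processes,
\begin{equation}\label{sums}
\frac1t\sum_iN_{i,j}(t)\to s_j\quad\text{and}\quad\frac1t\sum_jN_{i,j}(t)\to a_i-b_i-v_i\quad\text{in }L^1.
\end{equation}
On a forest, the linear map from $\RR^{\sE}$ to the sums at the vertices is injective, as one sees by removing leaves. So under (F), $N(t)/t$ converges to any given balanced allocation, which is therefore unique.

Assume (R). Let $B'_j$ be the set of maximizers of $v_i/p_i$ over $B_j$. Let $(D',N')$ have family $\sB'=(B_j')$, rates $\rho$ and $D'(0)=0$. An allocation balanced for $\sB$ is balanced for $\sB'$, so Lemma \ref{lmDrift} holds for $D'$ with the same $v$. Apply Lemma \ref{lmCouple} with $\tilde\sB=\sB^0=\sB'$. Since $D(\tau)/\tau\to v$ in probability, $\mathbb P(G(\tau)^c)\to0$. Hence $\E|N(t)-N'(t)|=o(t)$, and it suffices to treat $N'$.

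Let $H_t(d)\equiv\E[N'(t)\mid D'(0)=d]$ and $A(t)\equiv H_t(0)$. Lemma \ref{lmCouple} gives
\begin{equation}\label{Hlip}
|H_t(d)-H_t(\tilde d)|\le P|d-\tilde d|.
\end{equation}
The vector $d^t$ with entries $p_i\lfloor tv_i/p_i\rfloor$ has $d_i^t/p_i$ constant on each $B'_j$. Adding it to the state therefore changes no decision, and $H_{t'}(d^t)=A(t')$ for all $t'$. By the Markov property, \eqref{Hlip} and Lemma \ref{lmDrift},
\[
|A(t+t')-A(t)-A(t')|\le P\,\E|D'(t)-d^t|\le c(1+\sqrt t).
\]
We now use the argument of Hyers \cite{H41}. Taking $t'=t$ and summing a geometric series shows that $\hat A(t)\equiv\lim_k2^{-k}A(2^kt)$ exists and is within $c(1+\sqrt t)$ of $A(t)$. The function $\hat A$ is additive by the last display, and it is Lipschitz because $A$ is. Hence $\hat A(t)=tu$ for some $u$, and $A(t)/t\to u$.

The martingale $N'(\tau)+H_{t-\tau}(D'(\tau))$, $0\le\tau\le t$, runs from $A(t)$ to $N'(t)$. By \eqref{Hlip}, its jumps have size at most $P+1$, and they occur at rate at most $|\rho|$. So each entry of $N'(t)$ has variance $O(t)$, which gives $L^1$ convergence. By \eqref{sums}, the limit lies in $\sU(\sB,s)$ and has velocity $v$. Finally, \eqref{couple} with a common family gives $|u-\tilde u|\le P|\rho-\tilde\rho|$.
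\end{proof}

Since $\E N_{i,j}(T)=s_j\int_0^T\mathbb P(\sigma_j^{\sB}(D(\tau))=i)\,d\tau$ and $s_j(z)>0$, the limits \eqref{pi} exist. Moreover, $u(t,x)$ is the limit in Theorem \ref{thAvg}, and its velocity is the $q$-component of $\Psi(t,x)$. Under (R), $u(t,x)$ is Borel, since there are only finitely many families.

\section{Existence and Uniqueness of Solutions}\label{secUnique}

We first prove \eqref{lip}, which contains uniqueness. We then obtain existence together with the FWLLN.

\subsection{Properties of $\Psi$ for Rational Ratios}

Assume (R). We begin by placing the FTSP near the scaled state $nx$.

\begin{lemma}\label{lmEmbed}
Let $(D,N)$ be the FTSP at $(t,x)$, and let $d^n_i\equiv p_i\lfloor ny_i\rfloor$, so that $d^n/n\to q-\kappa$. Then
\begin{equation}\label{embed}
\big(d^n+D(n\tau),\,N(n\tau)\big),\qquad\tau\ge0,
\end{equation}
is an assignment process with family $\sI(q)$ and rates $n\rho(t,x)$. There is a Borel function $h_0(t,x)\in(0,1]$ such that, if $h<h_0(t,x)$, then with probability tending to one the families $\sI(q)$ and $\sI$ give the same decisions at $d^n+D(n\tau)$ for all $\tau\le h$.
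\end{lemma}

\begin{proof}
The first claim holds because $d^n_i/p_i$ is constant on each $I_j(q)$. Let $\gamma$ be the minimum of $1$ and the nonzero values of $|y_i-y_k|$. For large $n$, the two families give the same decisions at $d^n+d$ whenever $|d|\le n\gamma/2$. The number of jumps of $D$ by time $nh$ is Poisson with mean $nh|\rho(t,x)|$. So we can take $h_0\equiv\gamma/(2+2|\rho(t,x)|)$.
\end{proof}

The seminorm $\Phi$ vanishes only on multiples of $p$. Hence
\[
\|(\xi,\zeta)\|\equiv\Phi(\xi)+\Big|\sum_i\xi_i\Big|+|\zeta|
\]
is a norm on $\RR^K\times\RR^{\sE}$. Let $\tilde\Psi$ denote the vector field with arrival rates $\tilde\lm$.

\begin{theorem}[one-sided Lipschitz property]\label{thOSL}
There is a constant $c=c(\sE,p,\theta,\mu)$ such that, for all $t$, all $x,\tilde x\in\rS$ and all sufficiently small $h>0$,
\[
\big\|x-\tilde x+h\big(\Psi(t,x)-\tilde\Psi(t,\tilde x)\big)\big\|\le\|x-\tilde x\|+ch\big(\|x-\tilde x\|+|\lm(t)-\tilde\lm(t)|\big).
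\]
\end{theorem}

\begin{proof}
Let $\rho,u,v$ and $\tilde\rho,\tilde u,\tilde v$ be the rates, averages and velocities of the two FTSPs. Take $h$ smaller than both values of $h_0$. Apply Lemma \ref{lmCouple} on $[0,h]$ to the two processes \eqref{embed}, with $\sB^0=\sI$. Divide by $n$ and let $n\to\infty$. The term involving $G^c$ vanishes by Lemma \ref{lmEmbed}. By Lemma \ref{lmDrift}, Lemma \ref{lmPhi}(c) and Theorem \ref{thAvg}, we obtain
\[
h|u-\tilde u|+\Phi\big(q-\tilde q+h(v-\tilde v)\big)\le\Phi(q-\tilde q)+Ph|\rho-\tilde\rho|.
\]
Since $\sum_iv_i=\sum_i(a_i-b_i)-\sum_js_j$, we also have $|\sum_i(v_i-\tilde v_i)|\le|\rho-\tilde\rho|$. The $z$-component contributes at most $(1+ch)|z-\tilde z|+h|u-\tilde u|$ to the left side of the claimed inequality. When we add the three estimates, the terms $h|u-\tilde u|$ cancel. It remains to note that $|\rho-\tilde\rho|\le|\lm(t)-\tilde\lm(t)|+c\|x-\tilde x\|$.
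\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}(ii) under (R)]
For a.e.\ $t$, the functions $x$, $\tilde x$ and $\|x-\tilde x\|$ are differentiable and both ODEs hold. At such $t$, Theorem \ref{thOSL} gives
\[
\frac{d}{dt}\|x-\tilde x\|\le c\big(\|x-\tilde x\|+|\lm-\tilde\lm|\big).
\]
Gronwall's inequality and the equivalence of norms yield \eqref{lip}.
\end{proof}

\subsection{Forests with Real Ratios}\label{secForest}

A \emph{flow} with locally integrable rates $\rho(\cdot)=(a,b,s)$ is a locally absolutely continuous pair $(q,U)$, with $U(0)=0$, such that a.e.
\[
\dot U\in\sU(\sI(q),s)\quad\text{and}\quad\dot q_i=a_i-b_i-\sum_j\dot U_{i,j}.
\]
Every solution of \eqref{ode} gives a flow, with $U(t)=\int_0^tu(\tau,x(\tau))\,d\tau$.

\begin{lemma}\label{lmForest}
Assume (F).
\begin{enumerate}
\item[(a)] In any flow, $\dot U(t)$ is the balanced allocation for $\sI(q(t))$ and $\rho(t)$, for a.e.\ $t$.
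\item[(b)] Any two flows satisfy
$|q(t)-\tilde q(t)|+|U(t)-\tilde U(t)|\le c\big(|q(0)-\tilde q(0)|+\int_0^t|\rho-\tilde\rho|\,d\tau\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\dot y_i=\dot y_k$ a.e.\ on $\{y_i=y_k\}$. So for a.e.\ $t$, the ratio $\dot q_i/p_i$ is constant on each $I_j(q(t))$, and hence $\dot U(t)$ is balanced.

(b) Let $\Delta$ denote the difference between the two flows, and let $L_j\equiv\max_{i\in I_j}y_i$. Pool $j$ serves only maximizers, so
\[
\sum_i\Delta y_i\,\dot U_{i,j}\ge s_j\,\Delta L_j\quad\text{and}\quad\sum_i\Delta y_i\,\dot{\tilde U}_{i,j}\le\tilde s_j\,\Delta L_j .
\]
Therefore $\sum_i\Delta y_i\,\Delta\dot U_{i,j}\ge-|\Delta s_j|\max_i|\Delta y_i|$, and
\[
\frac12\frac{d}{dt}\|\Delta q\|_p^2=\sum_i\Delta y_i\,\Delta\dot q_i\le c|\Delta\rho|\,\|\Delta q\|_p .
\]
This gives the bound on $\Delta q$. The sums of $\Delta U(t)$ at the vertices are $\int_0^t\Delta s_j$ and $\int_0^t(\Delta a_i-\Delta b_i)-\Delta q_i(t)+\Delta q_i(0)$. On a forest they determine $\Delta U(t)$ linearly, which gives the rest.
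\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}(ii) under (F)]
We have $z_{i,j}(t)=z_{i,j}(0)+U_{i,j}(t)-\int_0^t\mu_{i,j}z_{i,j}$. So Lemma \ref{lmForest}(b) gives $|\Delta x(t)|\le c(|\Delta x(0)|+\int_0^t|\Delta\lm|+\int_0^t|\Delta x|)$, and Gronwall's inequality applies.
\end{proof}

\subsection{Global Existence and the Fluid Limit}

\begin{proof}[Proof of Theorems \ref{thMain}(i) and \ref{thFluid}]
Any $x_0\in\rS$ is a limit of initial states $\bar X^n(0)$, obtained by rounding. Fix such a sequence.

\emph{Step 1: tightness.} On a bounded interval, the total transition rate of system $n$ is at most $cn(1+|\bar X^n|)$. Also, $|Q^n|$ can increase only at arrivals and service completions, and these are dominated by a Poisson process of rate $O(n)$. The usual martingale argument \cite{EK86,PTW07} shows that $(\bar X^n,\bar N^n)$ is tight. It also shows that every limit $(x,U)$ is Lipschitz on bounded intervals, with deterministic constants, has $x(t)\in\rS$, and satisfies
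\begin{equation}\label{limit}
\dot q_i=\lm_i-\theta_iq_i-\sum_j\dot U_{i,j},\qquad
\dot z_{i,j}=\dot U_{i,j}-\mu_{i,j}z_{i,j},\qquad\sum_i\dot U_{i,j}=s_j(z)
\end{equation}
a.e. If $i\notin I_j(q(t))$, then for large $n$ pool $j$ does not choose class $i$ near time $t$, so $U_{i,j}$ is constant near $t$. Thus $(q,U)$ is a flow with rates $\rho(t,x(t))$.

We claim that, almost surely,
\begin{equation}\label{claim}
\dot U(t)=u(t,x(t))\quad\text{for a.e. }t.
\end{equation}
Under (F) this follows from Lemma \ref{lmForest}(a) and Theorem \ref{thAvg}. Steps 2 and 3 prove it under (R).

\emph{Step 2: a local estimate.} Fix $t$, $\xi\in\rS$ and $h<h_0(t,\xi)$. Start system $n$ at time $t$ from states $\xi_n\to\xi$, and put $\eta_n\equiv\bar N^n(t+h)-\bar N^n(t)$. Couple it with the process \eqref{embed} for $(t,\xi)$, and apply Lemma \ref{lmCouple} with $\sB=\sB^0=\sI$.

The initial value of $\varphi$ is $o(n)$, and so is the term involving $G^c$, by Lemma \ref{lmEmbed}. The rate bound in Step 1 gives $\E|\bar X^n(t+\tau)-\xi|\le|\xi_n-\xi|+c\tau$ for $\tau\le1$. Using Theorem \ref{thAvg}, we conclude that
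\begin{equation}\label{local}
\limsup_{n\to\infty}\E|\eta_n-hu(t,\xi)|\le\epsilon(t,h)\equiv P\int_t^{t+h}|\lm(\tau)-\lm(t)|\,d\tau+ch^2 .
\end{equation}
Here $c$ can be chosen uniformly for $t$ and $\xi$ in bounded sets.

\emph{Step 3: identification of the limit.} Pass to a subsequence converging to $(x,U)$, and fix $t$ and $h$. Now let $\xi_n\equiv\bar X^n(t)$, $\xi\equiv x(t)$ and $\eta\equiv U(t+h)-U(t)$, so that $(\xi_n,\eta_n)\Rightarrow(\xi,\eta)$. By the Skorokhod representation theorem, we may realize the $\xi_n$ and $\xi$ so that $\xi_n\to\xi$ almost surely. Given these variables, draw $\eta_n$ from its conditional law given $\xi_n$. Then $(\xi,\eta_n)\Rightarrow(\xi,\eta)$. Let
\[
f(\xi,\eta)\equiv1_{\{h<h_0(t,\xi)\}}\big(1\wedge|\eta-hu(t,\xi)|\big).
\]
This function is only Borel in $\xi$, but the law of $\xi$ does not depend on $n$. Approximating the indicator and $u(t,\cdot)$ by bounded continuous functions, in $L^1$ of that law, shows that $\E f(\xi,\eta_n)\to\E f(\xi,\eta)$. Since $\xi$ is bounded, \eqref{local} and Fatou's lemma give
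\begin{equation}\label{local2}
\E\Big[1_{\{h<h_0(t,x(t))\}}\big(1\wedge|U(t+h)-U(t)-hu(t,x(t))|\big)\Big]\le\epsilon(t,h).
\end{equation}
At a Lebesgue point $t$ of $\lm$ we have $\epsilon(t,h)=o(h)$. Divide by $h$, let $h\downarrow0$, and use Fatou's lemma again. This shows that $\dot U(t)=u(t,x(t))$ almost surely on the event that $U$ is differentiable at $t$. Fubini's theorem gives \eqref{claim}.

\emph{Step 4: conclusion.} By \eqref{limit} and \eqref{claim}, almost every path of every limit is a solution from $x_0$. So a solution exists. It is unique by \eqref{lip}, and therefore the whole sequence converges to it.

Finally, let $\lm$ be right-continuous at $t$. By \eqref{limit}, it suffices to show that $U(t+h)-U(t)=hu(t,x(t))+o(h)$ as $h\downarrow0$. Under (R) this is \eqref{local2}, since the limit is now known to be deterministic. Under (F), let $u=u(t,x(t))$, with velocity $v$. Because $u$ is balanced, $h\mapsto(q(t)+hv,\,hu)$ is a flow with constant rates $\rho(t,x(t))$ for small $h$. Comparing it with the solution by Lemma \ref{lmForest}(b) gives the result.
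\end{proof}

\subsection{Staying Overloaded}

\begin{proof}[Proof of Theorem \ref{thInS}]
Let $y_*\equiv\min_iy_i$, and let $A$ be the set of minimizers at time $t$. For a.e.\ $t$ we have $\dot y_i=\dot y_*$ for all $i\in A$. A pool with $I_j\not\subseteq A$ gives no service to $A$. Summing \eqref{ode} over $A$ and using \eqref{overload}, we get
\[
\dot y_*\sum_{i\in A}p_i\ge-y_*\sum_{i\in A}\theta_ip_i .
\]
Thus $\dot y_*\ge-\bar\theta y_*^+$, where $\bar\theta\equiv\max_i\theta_i$. Hence $y_*(t)\ge y_*(0)e^{-\bar\theta t}$ whenever $y_*(0)\ge0$.

Conversely, suppose that $\lm$ is constant and \eqref{overload} fails for $A$. Start with $y_i=0$ on $A$, with $y_i>0$ off $A$, and with each pool fully occupied by its fastest class. Then the right derivative of $\sum_{i\in A}q_i$ at $0$ is negative.
\end{proof}

\section{The X Model}\label{secX}

In the case \eqref{Xmodel} the graph is a tree, so every real $r>0$ is allowed. Let $d\equiv q_1-\kappa_1-rq_2$ and
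\[
\delta_-\equiv\lm_1-\mu_{1,1}m_1-\theta_1q_1-r(\lm_2-\theta_2q_2-s_2),\qquad\delta_+\equiv\delta_--(1+r)s_2 .
\]
Up to a common factor, these are the drifts in \S6.3 of \cite{PW11}. Formula \eqref{piX} below is proved there for $r=1$, while other rational ratios are treated by matrix-geometric methods.

\begin{corollary}\label{corX}
For every $r>0$, when $d=0$ we have
\begin{equation}\label{piX}
\pi_{1,2}=\min\Big\{1,\ \frac{(\delta_-)^+}{\delta_--\delta_+}\Big\}.
\end{equation}
If $\lm$ is constant, then for each $t$ the solution is analytic on some interval $[t,t+\epsilon)$.
\end{corollary}

\begin{proof}
We have $v_1-rv_2=(1+r)(w-u_{1,2})$, where $w\equiv\delta_-/(1+r)$. Hence the balanced allocation has $u_{1,2}=\min\{s_2,w^+\}$, which is \eqref{piX}.

For the second claim we may take $t=0$. If $d(0)\ne0$, the ODE is affine near $x(0)$. Suppose that $d(0)=0$. Let $x^0$, $x^1$ and $x^w$ solve the affine ODEs obtained by setting $u_{1,2}$ equal to $0$, $s_2(z)$ and $w(x)$, respectively, with $u_{2,2}=s_2-u_{1,2}$. Along $x^w$ we have $d\equiv0$. By analyticity, one of three cases holds along $x^w$ on some interval $(0,\epsilon)$: $0\le w\le s_2$, or $w>s_2$, or $w<0$.

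In the first case $x^w$ is the solution. In the second, let $k(t)\equiv(w-s_2)(x^w(t))$, which is analytic and positive on $(0,\epsilon)$. Gronwall's inequality gives $|x^1(t)-x^w(t)|\le c\int_0^tk=o(k(t))$. So $\dot d=(1+r)(w-s_2)>0$ along $x^1$ for small $t>0$, and $x^1$ is the solution. In the third case the same argument shows that $x^0$ is the solution.
\end{proof}

\section{Exponential Stability}\label{secExpo}

Let $\lm$ be constant. Suppose that one pool serves all $K$ classes and that every other pool serves a single class. This is a tree, and it includes the X model.

For the X model, global and exponential stability are stated in Theorems 8.3 and 9.2 of \cite{PW11}. The Lyapunov functions used there are linear in the deviation from the stationary point, so they take both signs. We give an independent proof for all $K$, with a function suggested by Popov's method \cite{K02}.

Write $m$, $z_i$, $\mu_i$ and $u_i$ for the quantities of the shared pool. Let $\hat\lm_i$ be $\lm_i$ minus the total service rate of the pools dedicated to class $i$. Define
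\[
L\equiv\max_iy_i,\qquad w_i\equiv L-y_i\ge0,\qquad f_i\equiv\hat\lm_i-\theta_iq_i-\mu_iz_i,
\]
and
\[
V(x)\equiv\sum_i\Big[\frac{f_i^2}{2p_i(\theta_i+\mu_i)}+\mu_iz_iw_i\Big]\ge0 .
\]

\begin{theorem}[exponential stability]\label{thExpo}
There is a unique stationary point $x^*$, and every solution satisfies
\[
|x(t)-x^*|\le c\sqrt{V(x(0))}\,e^{-\beta t/2},\qquad\beta\equiv\min_i\min\Big\{\mu_i,\frac{2\theta_i\mu_i}{\theta_i+\mu_i}\Big\},
\]
where $c$ does not depend on $x(0)$.
\end{theorem}

\begin{proof}
Along a solution, $f_i=\dot q_i+\dot z_i$ and $\dot f_i=-\theta_i\dot q_i-\mu_i\dot z_i$ a.e. Hence
\[
\dot V=-\sum_i\frac{\theta_i\dot q_i^2+\mu_i\dot z_i^2}{p_i(\theta_i+\mu_i)}-\sum_i\dot y_i\dot z_i+\sum_i\mu_i(\dot z_iw_i+z_i\dot w_i).
\]
Since $\sum_i\dot z_i=0$, we have $-\sum_i\dot y_i\dot z_i=\sum_i\dot w_i\dot z_i$. Now $u_i=0$ on $\{w_i>0\}$, and $\dot w_i=0$ a.e.\ on $\{w_i=0\}$. So $\dot w_i\dot z_i=-\mu_iz_i\dot w_i$ and $w_i\dot z_i=-\mu_iz_iw_i$ a.e. The terms in $\dot w_i$ cancel, leaving
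\begin{equation}\label{Vdot}
\dot V=-\sum_i\frac{\theta_i\dot q_i^2+\mu_i\dot z_i^2}{p_i(\theta_i+\mu_i)}-\sum_i\mu_i^2z_iw_i .
\end{equation}
By the Cauchy--Schwarz inequality, $\theta_i\dot q_i^2+\mu_i\dot z_i^2\ge\theta_i\mu_if_i^2/(\theta_i+\mu_i)$. Thus $\dot V\le-\beta V$. Equation \eqref{Vdot} also gives $|\dot x|^2\le-c\dot V$, so
\[
\int_t^{t+1}|\dot x|\,d\tau\le c\sqrt{V(x(t))}\le c\sqrt{V(x(0))}\,e^{-\beta t/2}.
\]
Summing over unit intervals shows that $x(t)$ converges at the stated rate to a zero of $V$.

At a zero of $V$ we have $f_i=0$ and $z_iw_i=0$ for all $i$. These relations force
\[
z_i=\mu_i^{-1}\big(\hat\lm_i-\theta_i\kappa_i-\theta_ip_iL\big)^+ .
\]
The equation $\sum_iz_i=m>0$ determines $L$, hence $z$, and hence $q$. So $V$ has exactly one zero $x^*$. It is stationary by the bound just proved. Any stationary point is its own limit, and so equals $x^*$.
\end{proof}

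\begin{remark}[two shared pools]
The theorem fails with two shared pools, in line with the instability found in \cite{SY13}. Take $I_1=\{1,2\}$, $I_2=\{2,3\}$, $p=(100,1,1)$, $\theta=(1,1,100)$, $\mu_{1,1}=\mu_{2,2}=100$ and $\mu_{2,1}=\mu_{3,2}=1$. Choose a state with all $y_i$ equal and all $z_{i,j}>0$. Make it stationary by setting $\lm_i=\theta_iq_i+\sum_j\mu_{i,j}z_{i,j}$, with $q>0$.

With all $y_i$ equal to a common value $L$, the three equations
\[
\dot q_i+\sum_j\dot z_{i,j}=\lm_i-\theta_iq_i-\sum_j\mu_{i,j}z_{i,j}
\]
form an affine ODE for $(L,z_{1,1},z_{3,2})$. Near the stationary point all the rates $\dot z_{i,j}+\mu_{i,j}z_{i,j}$ are positive, so its trajectories solve \eqref{ode}, by Lemma \ref{lmForest}(a). Its characteristic polynomial is proportional to
\[
100(\omega+1)^3+(\omega+1)^2(\omega+100)+(\omega+100)^3=102\omega^3+702\omega^2+30501\omega+1000200 .
\]
Since $702\cdot30501<102\cdot1000200$, the Routh--Hurwitz criterion gives a root with positive real part. So the stationary point is unstable.
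\end{remark}

\section{Conclusions and Further Research}\label{secCon}

The ODE produced by the AP is well posed, and is the fluid limit, on every compatibility graph when the ratios are rational, and for all ratios when the graph is a forest.

The main case left open is that of irrational ratios on a graph with cycles. Our coupling needs an integer translation of the queues that changes no decision, and the constant $P$ in Lemma \ref{lmCouple} grows without bound along rational approximations. We have also not treated idle agents, whose presence requires a routing rule for arrivals, or the release thresholds and time-varying staffing of \cite{PW15}. Finally, we proved local analyticity of the solution only for the X model.

\end{document}
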